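\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,accents}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\aW}{{\accentset{\,\circ}W}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\p}{{\rm p}}
\newcommand{\Div}{\mathop{\rm div}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\Pinf}{{\rm(P$_\infty$)}}
\newcommand{\Pchi}{{\rm(P$_\chi$)}}

\begin{document}

\title{The viscosity limit of fluid flows with sublinear growth at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact range of weights for which the Navier-Stokes and Euler equations are well-posed in the
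weighted Sobolev spaces $W^{m,p}_\delta(\R^d)$, $d\ge 2$, $m>1+\frac dp$. The range is $-1<\delta+\frac dp<d+1$, and it allows
velocities of order $O(|x|^\kappa)$ for every $\kappa<1$. No derivatives are lost. As the viscosity tends to zero, the solutions
converge in the norm of the initial data, on every compact time interval on which the Euler solution exists. For $d=2$ the solutions are
global. At the endpoint $\delta+\frac dp=-1$ a generic initial velocity admits no solution. The proof rests on estimates for
the transport-diffusion equation that are uniform in the viscosity and on a renormalization of the pressure.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The velocity $u$ and the pressure $\p$ of an incompressible fluid that fills $\R^d$, $d\ge 2$, satisfy
\begin{equation}\label{eq:NS}
u_t+u\cdot\nabla u=\nu\Delta u-\nabla\p,\quad\Div u=0,\quad u|_{t=0}=u_0.
\end{equation}
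This is the Navier-Stokes equation if $\nu>0$ and the Euler equation if $\nu=0$. The vorticity $\omega=\curl u$ is the
matrix with entries $\omega_{ij}=\partial_iu_j-\partial_ju_i$.

Fix $1<p<\infty$ and put $\x:=\sqrt{1+|x|^2}$. For an integer $m\ge 0$ and $\delta\in\R$, the weighted Sobolev space
$W^{m,p}_\delta$ consists of the functions (or tensor fields) for which
\[
\|f\|_{W^{m,p}_\delta}:=\sum_{|\alpha|\le m}\big\|\x^{\delta+|\alpha|}\partial^\alpha f\big\|_{L^p}<\infty,
\]
and $\aW^{m,p}_\delta$ is its subspace of divergence free vector fields. The behavior at infinity is governed by the
weight parameter
\[
\sigma:=\delta+\frac dp .
\]
For $m>\frac dp$ the elements of $W^{m,p}_\delta$ are $o(|x|^{-\sigma})$, and $\x^\kappa\in W^{m,p}_\delta$ whenever $\kappa<-\sigma$.
In the proofs we index the spaces by this parameter. We write $X^k_s:=W^{k,p}_{s-d/p}$, with norm $\|\cdot\|_{k,s}$, so that
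$W^{m,p}_\delta=X^m_\sigma$. The properties of these spaces that we use are listed in Appendix \ref{sec:W-spaces}.

McOwen and Topalov \cite[Theorems 1.1 and 1.2]{MT} treated the case $m>2+\frac dp$ and $-1/2<\sigma<d+1$.
They showed that initial data in $\aW^{m+8,p}_\delta$ give rise, for a short time, to solutions of \eqref{eq:NS} in
$\aW^{m,p}_\delta$ that depend continuously on the data and on $\nu\in[0,1]$. Thus eight derivatives are lost, and the velocity
has to grow more slowly than $|x|^{1/2}$. In this paper we remove the loss, lower the regularity to
$m>1+\frac dp$, and extend the result to $-1<\sigma<d+1$. We also show that no other weight is possible.

Let $I$ be $[0,T]$ or $[0,T)$. By a {\em solution} on $I$ we mean a curve $u\in C(I,\aW^{m,p}_\delta)$ that satisfies \eqref{eq:NS} in the sense
of distributions, with some distribution $\p$. If $\sigma<0$ then the constants belong to $W^{m,p}_\delta$, and solutions are not unique
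because of the {\em Galilean transformations}
\begin{equation}\label{eq:Galilei}
u^a(t,x):=u\big(t,x+a(t)\big)-\dot a(t),\quad a\in C^1(I,\R^d),\quad a(0)=\dot a(0)=0 .
\end{equation}
To remove this freedom, fix a radial function $\chi\in C_c^\infty(\{|x|<1\})$ with $\int\chi\,dx=1$, and choose one of the following
conditions on the pressure:
\begin{itemize}
\item[\Pinf] $\nabla\p(t,x)\to 0$ as $|x|\to\infty$. This choice is allowed if $\sigma>-1/2$.
\item[\Pchi] $\int\chi(x)\nabla\p(t,x)\,dx=0$. This choice is allowed if $-1<\sigma<0$.
\end{itemize}
A solution is {\em normalized} if it belongs to $C^1(I,W^{m-2,p}_\delta)$ and the chosen condition holds for all $t\in I$.
Condition \Pinf\ is the one used in \cite{MT}. It cannot be kept for $\sigma<-1/2$ (Remark \ref{rem:pressure}).

\begin{Th}\label{th:NS}
Assume that $m>1+\frac dp$ and $-1<\delta+\frac dp<d+1$. Let $u_0\in\aW^{m,p}_\delta$ and $\nu\ge 0$.
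\begin{itemize}
\item[(i)] Equation \eqref{eq:NS} has a unique maximal normalized solution
\[
u\in C\big([0,T^*),\aW^{m,p}_\delta\big)\cap C^1\big([0,T^*),\aW^{m-2,p}_\delta\big).
\]
We have $\nabla\p\in C\big([0,T^*),W^{m,p}_\delta\big)$ and
$T^*=T^*(u_0,\nu)\ge c\,\big(\|u_0\|_{W^{m,p}_\delta}+\nu\big)^{-1}$, with $c>0$ independent of $u_0$ and $\nu$.
\item[(ii)] If there is a solution on an interval $I$, then $I\subseteq[0,T^*)$. This solution equals $u$ when $\sigma\ge 0$, and it is
carried into $u$ by a transformation \eqref{eq:Galilei} when $\sigma<0$.
\item[(iii)] If $T^*<\infty$ then $\int_0^{T^*}\|\omega(t)\|_{L^\infty}\,dt=\infty$. If $d=2$ then $T^*=\infty$.
\end{itemize}
\end{Th}

When the viscosity has to be displayed, we denote this solution by $u^{(\nu)}$.

\begin{Th}\label{th:NS_nu}
Assume that $m>1+\frac dp$ and $-1<\delta+\frac dp<d+1$. For any $T>0$ the set
$\mathcal O_T:=\{(u_0,\nu)\,|\,T^*(u_0,\nu)>T\}$ is open in $\aW^{m,p}_\delta\times[0,\infty)$, and the map
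\[
\mathcal O_T\to C\big([0,T],\aW^{m,p}_\delta\big)\cap C^1\big([0,T],\aW^{m-2,p}_\delta\big),\quad(u_0,\nu)\mapsto u^{(\nu)},
\]
is continuous. In particular, if $T<T^*(u_0,0)$ then $u^{(\nu)}$ exists on $[0,T]$ for all small $\nu$, and
$u^{(\nu)}\to u^{(0)}$ in this space as $\nu\to 0+$. Moreover, for small $\nu$ and $t\in[0,T]$,
\begin{equation}\label{eq:rates}
\big\|u^{(\nu)}(t)-u^{(0)}(t)\big\|_{W^{m-2,p}_\delta}\le C\nu t,\quad
\big\|u^{(\nu)}(t)-u^{(0)}(t)\big\|_{W^{m-1,p}_\delta}\le C\sqrt{\nu t},
\end{equation}
where $C$ is locally uniform in $u_0$.
\end{Th}

The first bound in \eqref{eq:rates} is sharp, because the time derivative of $u^{(\nu)}-u^{(0)}$ at $t=0$ is $\nu\Delta u_0$.
The next Theorem shows that the range of weights is sharp as well. It involves no condition on the pressure.

\begin{Th}\label{th:sharp}
Assume that $m>1+\frac dp$.
\begin{itemize}
\item[(i)] Let $\sigma=-1$ or $\sigma\ge d+1$. Then the data $u_0$ for which \eqref{eq:NS} has a solution, for some $T>0$ and some
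$\nu\ge 0$, form a meager subset of $\aW^{m,p}_\delta$.
\item[(ii)] Let $\sigma<-1$ and $\nu\ge 0$. Then:
\begin{itemize}
\item[(a)] the datum $u_0=0$ has solutions that are not related by \eqref{eq:Galilei};
\item[(b)] some $u_0\in\bigcap_k\aW^{k,p}_\delta$ has no solution in $C^1([0,T],W^{0,p}_\delta)$ for any $T>0$;
\item[(c)] there are $t_n\to 0+$ and divergence free data $u_{0,n}\in C^\infty_c$, tending to zero in $W^{k,p}_\delta$ for every $k$,
whose decaying solutions satisfy $|\nabla u_n(t_n,0)|\to\infty$.
\end{itemize}
\end{itemize}
\end{Th}

Together with Theorem \ref{th:NS} this gives the following Corollary.

\begin{Coro}\label{coro:iff}
Let $m>1+\frac dp$ and $\nu\ge 0$. Every $u_0\in\aW^{m,p}_\delta$ has a local solution, unique up to Galilean transformations,
if and only if $-1<\delta+\frac dp<d+1$.
\end{Coro}

For $\sigma<-1$ we do not know whether every datum has a solution that is merely continuous in time. By (a), the answer does not affect
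the Corollary.

For $\sigma\ge d+1$ the solutions develop asymptotic terms at infinity \cite{DS,MT-Euler,Top}. We show that these terms and the remainder
also converge as $\nu\to 0+$. Let $E$ be the fundamental solution of the Laplace operator, $\Delta E=\delta_0$. Since $\chi$ is radial,
$E*\chi=E$ for $|x|\ge 1$.

\begin{Th}\label{th:asymptotics}
Assume that $m>1+\frac dp$ and $\sigma\ge d+1$. For $u_0\in\aW^{m,p}_\delta$ let $u$ be the solution given by Theorem \ref{th:NS}
in $X^m_0$. Then, on $[0,T^*)$,
\begin{equation}\label{eq:expansion}
u(t)=\sum_{2\le|\beta|\le\sigma-d+1}c_\beta(t)\,\nabla\partial^\beta(E*\chi)+f(t),
\end{equation}
where, for any $T>0$, the coefficients $c_\beta\in C^1([0,T],\R)$ and the remainder $f\in C([0,T],W^{m,p}_\delta)$ are continuous functions of
$(u_0,\nu)$ on the open subset $\{T^*>T\}$ of $\aW^{m,p}_\delta\times[0,\infty)$.
\end{Th}

Theorems \ref{th:NS}, \ref{th:NS_nu}, and \ref{th:asymptotics} are proved in Section \ref{sec:main}, and Theorem \ref{th:sharp} in
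Section \ref{sec:sharp}. The proof in \cite{MT} alternates the Euler flow and the heat flow in Lagrangian coordinates. We work in Eulerian
coordinates and treat transport and diffusion together (Section \ref{sec:linear}). This avoids the loss of derivatives.
The threshold $\sigma=-1/2$ is the point where the integral that defines $\nabla\p$ ceases to converge. It disappears once a constant vector is
subtracted from that integral (Section \ref{sec:pressure}). The obstruction at $\sigma=-1$ concerns the Hessian of the pressure, and
it cannot be removed by a change of frame.

\medskip

\noindent{\em The transport-diffusion equation on weighted spaces.}
Our main tool is the following result on the linear problem
\begin{equation}\label{eq:linear}
f_t+v\cdot\nabla f-\nu\Delta f=g,\quad f|_{t=0}=f_0 .
\end{equation}
The field $v$ may grow almost linearly and need not be divergence free.

\begin{Th}\label{th:linear}
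Assume that $m>1+\frac dp$, $0\le k\le m$, and $s\in\R$. Let $v\in L^1([0,T],X^m_{-1})$, $\nu\ge 0$, $f_0\in X^k_s$, and
$g\in L^1([0,T],X^k_s)$.
\begin{itemize}
\item[(i)] Problem \eqref{eq:linear} has a solution $f\in C([0,T],X^k_s)$. It is the only solution in $\bigcup_rL^\infty([0,T],X^0_r)$, and
\begin{equation}\label{eq:linear_estimate}
\|f(t)\|_{k,s}\le e^{C\int_0^t(\|v\|_{m,-1}+\nu)\,d\tau}\Big(\|f_0\|_{k,s}+\int_0^t\|g\|_{k,s}\,d\tau\Big),
\end{equation}
with $C$ depending only on $d,p,m,s$.
\item[(ii)] Let $f_n$ be the solution with data $(v_n,\nu_n,f_{0,n},g_n)$ from the same spaces. Suppose that $v_n$ is bounded in
$L^1([0,T],X^m_{-1})$, that $\nu_n\to\nu$, and that $\int_0^T\|(v_n-v)/\x\|_{L^\infty}\,dt\to 0$.
Then there exist $C>0$ and $\epsilon_n\to 0$ such that for all $t\in[0,T]$,
\[
\|f_n(t)-f(t)\|_{k,s}\le\epsilon_n+C\|f_{0,n}-f_0\|_{k,s}+C\int_0^t\big(\|g_n-g\|_{k,s}+\|v_n-v\|_{m,-1}\big)\,d\tau .
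\]
\end{itemize}
\end{Th}

\medskip

\noindent{\em Related work.}
Besides \cite{MT}, the closest results are those of \cite{MT-Euler} and \cite{Top}. The first paper treats the Euler equation in
$W^{m,p}_\delta$ for $\sigma>-1/2$. The second treats the Navier-Stokes equation with fixed $\nu>0$, without loss of derivatives,
for $\sigma\ge 0$ and $m>2+\frac dp$. Both obtain expansions of the form \eqref{eq:expansion}, and we borrow from them the idea of propagating
decay through the vorticity. The case $\sigma\ge d+1$ of Theorem \ref{th:sharp} goes back to Dobrokhotov and Shafarevich \cite{DS} and is
included for completeness. The viscosity limit in asymptotic spaces is anticipated in \cite{MT}. Theorem \ref{th:asymptotics} establishes it for
data in $W^{m,p}_\delta$; we do not consider data that already contain asymptotic terms.

For $\nu=0$, Chae and Wolf \cite{CW} constructed solutions in a Campanato space that allows linear growth. They normalize the pressure
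at a point, identify solutions related by \eqref{eq:Galilei}, and prove a criterion of Beale-Kato-Majda type. Their space contains ours, so
for $\nu=0$ the new points here are the invariance of $W^{m,p}_\delta$, the continuity in its norm, and the sharpness of the range.
Navier-Stokes flows with linear growth were obtained in \cite{HS,HRS} by perturbing special Lipschitz fields. In the plane, unbounded
Euler flows were studied in \cite{BMP,CozziKelliher,CobbKoch}, and in \cite{EJ} under a symmetry assumption. In particular, Cobb and Koch
\cite{CobbKoch} allow bounded non-decaying vorticity together with growth $O(|x|^\kappa)$, $\kappa<1/2$. Our vorticity decays, so our results
neither contain theirs nor follow from them. For the viscosity limit of bounded planar flows see \cite{Radke} and the references there.

In unweighted spaces, convergence as $\nu\to 0+$ in the norm of the data is known; see \cite{Kato,Masmoudi,GLY}. Our proof of
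Theorem \ref{th:linear}\,(ii) adapts Kato's argument for continuous dependence \cite{Kato}, and our proof of Theorem \ref{th:NS}\,(iii)
follows \cite{BKM}. We are not aware of an earlier result on the viscosity limit for general data that grow like $|x|^\kappa$ with
$1/2\le\kappa<1$.

\section{The transport-diffusion flow on weighted spaces}\label{sec:linear}
In this Section we prove Theorem \ref{th:linear}. Put
\[
|v|_*:=\|\nabla v\|_{L^\infty}+\|v/\x\|_{L^\infty}.
\]
By Lemma \ref{lem:W}\,(a) we have $|v|_*\le C\|v\|_{m,-1}$ for $m>1+\frac dp$. For $f$ that is only locally integrable,
$v\cdot\nabla f$ means $\Div(vf)-f\Div v$. Distributional solutions of \eqref{eq:linear} are always taken weakly continuous in time.
The unknown $f$ may be vector valued.

\begin{Lem}\label{lem:Lq}
Let $1<q<\infty$, $\gamma\in\R$, and $\|f\|:=\|\x^\gamma f\|_{L^q}$. Suppose that $f$ solves \eqref{eq:linear}, that $\|f(t)\|$ is bounded
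on $[0,T]$, and that $|v|_*$ and $\|g\|$ are integrable on $[0,T]$. Then
\begin{equation}\label{eq:Lq}
\|f(t)\|\le\|f_0\|+\int_0^t\Big(C\big(|v|_*+\nu\big)\|f\|+\|g\|\Big)\,d\tau ,
\end{equation}
where $C=C(d,q,\gamma)$. If $\gamma=0$ and $\Div v=0$, one can take $C=0$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:Lq}]
Let $f_\epsilon$ and $g_\epsilon$ be mollifications of $f$ and $g$ in $x$. By the commutator lemma \cite[Lemma II.1]{DL}, $f_\epsilon$ satisfies the equation in
\eqref{eq:linear} with right side $g_\epsilon+r_\epsilon$, where $r_\epsilon\to 0$ in $L^1([0,T],L^q_{\rm loc})$.
Put $w:=\x^{\gamma q}\zeta(x/R)$, where $\zeta\in C_c^\infty$, $0\le\zeta\le 1$, and $\zeta=1$ on the unit ball.
By convexity, $q|f_\epsilon|^{q-2}f_\epsilon\cdot\Delta f_\epsilon\le\Delta|f_\epsilon|^q$ in the sense of distributions. Therefore
\[
\frac{d}{dt}\int|f_\epsilon|^qw\,dx\le\int|f_\epsilon|^q\big(\Div(wv)+\nu\Delta w\big)\,dx
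+q\int|f_\epsilon|^{q-1}|g_\epsilon+r_\epsilon|\,w\,dx .
\]
For $R\ge 1$ we have $|\Div(wv)+\nu\Delta w|\le C(|v|_*+\nu)\x^{\gamma q}$. If $\gamma=0$ and $\Div v=0$, this function also vanishes
for $|x|<R$. We integrate in time, let $\epsilon\to 0$, and then let $R\to\infty$. Dominated convergence gives
\[
\|f(t)\|^q\le Y(t):=\|f_0\|^q+q\int_0^t\|f\|^{q-1}\,\Phi\,d\tau,
\]
where $\Phi$ is the integrand in \eqref{eq:Lq}. Hence $\frac{d}{dt}(Y+\eta)^{1/q}\le\Phi$ for every $\eta>0$, and \eqref{eq:Lq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear}]
Uniqueness follows from Lemma \ref{lem:Lq} and Gronwall's inequality.

Let $|\alpha|\le k$. The commutator $[\partial^\alpha,v\cdot\nabla]f$ is a linear combination of the products
$\partial^\beta v\cdot\nabla\partial^{\alpha-\beta}f$ with $0\ne\beta\le\alpha$. The two factors lie in $X^{m-|\beta|}_{|\beta|-1}$ and
$X^{|\beta|-1}_{s+|\alpha|-|\beta|+1}$. Since $m-1>\frac dp$, Lemma \ref{lem:W}\,(b) gives
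\begin{equation}\label{eq:commutator}
\big\|[\partial^\alpha,v\cdot\nabla]f\big\|_{0,s+|\alpha|}\le C\|v\|_{m,-1}\|f\|_{k,s}.
\end{equation}
If $f\in L^\infty([0,T],X^k_s)$ is a solution, then $\partial^\alpha f$ solves \eqref{eq:linear} with initial value $\partial^\alpha f_0$ and source
\begin{equation}\label{eq:G}
G^\alpha:=\partial^\alpha g-[\partial^\alpha,v\cdot\nabla]f\in L^1\big([0,T],X^0_{s+|\alpha|}\big).
\end{equation}
We apply Lemma \ref{lem:Lq} to each $\partial^\alpha f$, sum over $\alpha$, and use Gronwall's inequality. This proves \eqref{eq:linear_estimate}
for such solutions.

If $v$, $g$, and $f_0$ are smooth and compactly supported, the classical theory provides a smooth solution that decays rapidly
together with all its derivatives. General data are limits of such data in the norms of the Theorem. By \eqref{eq:linear_estimate} the
corresponding solutions are bounded in $L^\infty([0,T],X^k_s)$. The approximating fields converge to $v$ in $L^1([0,T],C^1_{\rm loc})$, so any
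weak-$*$ limit point of these solutions solves \eqref{eq:linear}.

Next we prove continuity in time. Note that $m\ge 2$. If $f_0\in X^2_s$ and $g\in L^1([0,T],X^2_s)$, then $f\in L^\infty([0,T],X^2_s)$.
The equation gives $f_t\in L^1([0,T],X^0_s)$, and so $f\in C([0,T],X^0_s)$. By density and \eqref{eq:linear_estimate}, the last
conclusion holds for all $f_0\in X^0_s$ and $g\in L^1([0,T],X^0_s)$. Applying it to each $\partial^\alpha f$, with the source \eqref{eq:G},
completes the proof of (i).

To prove (ii), suppose first that $k=0$, $f_{0,n}=f_0$, and $g_n=g$. We claim that $f_n\to f$ in $C([0,T],X^0_s)$. The solution
operators are uniformly bounded by \eqref{eq:linear_estimate}, so we may assume that $f_0\in X^2_s$ and $g\in L^1([0,T],X^2_s)$.
Then $f_n-f$ solves \eqref{eq:linear} with coefficients $(v_n,\nu_n)$, zero initial value, and source
$(v-v_n)\cdot\nabla f+(\nu_n-\nu)\Delta f$. This source tends to zero in $L^1([0,T],X^0_s)$, which proves the claim.

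In general, let $h_n^\alpha$ solve \eqref{eq:linear} with data $(v_n,\nu_n,\partial^\alpha f_0,G^\alpha)$. By the claim,
$h_n^\alpha\to\partial^\alpha f$ in $C([0,T],X^0_{s+|\alpha|})$. The difference $\partial^\alpha f_n-h_n^\alpha$ solves \eqref{eq:linear} with
coefficients $(v_n,\nu_n)$, initial value $\partial^\alpha(f_{0,n}-f_0)$, and source
\[
\partial^\alpha(g_n-g)-[\partial^\alpha,v_n\cdot\nabla](f_n-f)-[\partial^\alpha,(v_n-v)\cdot\nabla]f .
\]
By \eqref{eq:commutator}, the norm of this source in $X^0_{s+|\alpha|}$ is at most
\[
\|g_n-g\|_{k,s}+C\|v_n\|_{m,-1}\|f_n-f\|_{k,s}+C\|v_n-v\|_{m,-1}\|f\|_{k,s}.
\]
Now (ii) follows from \eqref{eq:linear_estimate}, summation over $|\alpha|\le k$, and Gronwall's inequality.
\end{proof}

\section{The pressure on weighted spaces}\label{sec:pressure}

\subsection{The projection onto gradients}
For a compactly supported vector field $F\in L^p$ put
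\[
\RR F:=\nabla\Div(E*F),\quad\RR_\chi F:=\RR F-\int\chi\,\RR F\,dx .
\]
Both fields are curl free and have the same divergence as $F$. The operator $\RR$ is bounded on $L^p$ by the Calder\'on-Zygmund theorem.
Away from the support of $F$ it is the convolution with $\Gamma:=\nabla^2E$, which is homogeneous of degree $-d$.
Estimates of the following type are classical \cite{Stein,McOwen}. We prove them in the form that we need.

\begin{Lem}\label{lem:R}
\begin{itemize}
\item[(a)] If $0<s<d$ then $\RR$ extends to a bounded operator on $X^0_s$.
\item[(b)] If $-1<s<0$ then $\RR_\chi$ extends to a bounded operator on $X^0_s$.
\item[(c)] Let $N\ge 0$ be an integer and $d+N<s<d+N+1$. If $F\in X^0_s$ and $\int y^\alpha F\,dy=0$ for $|\alpha|\le N$, then
$\|\RR F\|_{0,s}\le C\|F\|_{0,s}$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:R}]
Let $\Omega_0:=\{|x|<1\}$ and $\Omega_j:=\{2^{j-1}\le|x|<2^j\}$ for $j\ge 1$. Put $[f]_j:=2^{-jd/p}\|f\|_{L^p(\Omega_j)}$.
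Then $\|f\|_{0,s}$ is equivalent to the $\ell^p$ norm of the sequence $2^{js}[f]_j$. Let $F_k$ be the restriction of $F$ to $\Omega_k$, extended by zero,
and let $a_k:=[F]_k$. The $L^p$ bound gives $[\RR F_k]_j\le Ca_k$ for $|j-k|\le 1$. The formula for the kernel gives
\[
|\RR F_k|\le C2^{(k-j)d}a_k\quad\text{on }\Omega_j,\ j\ge k+2,
\]
and
\[
|\RR F_k|+2^k|\nabla\RR F_k|\le Ca_k\quad\text{on }\{|x|\le 2^{k-2}\},\ k\ge 2 .
\]
In particular, $|\int\chi\,\RR F_k\,dx|\le Ca_k$ for all $k$. Using the mean value theorem for $\RR_\chi F_k$ when $j\le k-2$, we obtain
\[
[\RR F_k]_j\le C\min\big(1,2^{(k-j)d}\big)\,a_k,\quad[\RR_\chi F_k]_j\le C\min\big(1,2^{j-k}\big)\,a_k .
\]
The sequence $2^{ns}\min(1,2^{-nd})$, $n\in\mathbb Z$, is summable for $0<s<d$, and the sequence $2^{ns}\min(1,2^n)$ is summable for $-1<s<0$.
Thus (a) and (b) follow from Young's inequality.

For (c), let $x\in\Omega_j$. For $y\in\Omega_k$ with $k\le j-2$ we expand $\Gamma(x-y)$ in $y$ to order $N$. The remainder is
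$O(|y|^{N+1}|x|^{-d-N-1})$. The Taylor terms involve the moments of $\sum_{k\le j-2}F_k$, which are the negatives of those of
$\sum_{k\ge j-1}F_k$. Hence
\[
[\RR F]_j\le C\sum_{k\le j-2}2^{(k-j)(d+N+1)}a_k+C\sum_{k\ge j-1}2^{(k-j)(d+N)}a_k ,
\]
and Young's inequality applies again.
\end{proof}

\subsection{The pressure as a quadratic map}
From now on $m>1+\frac dp$. For vector fields $u$ and $w$, not necessarily divergence free, put
\[
F(u,w):=w\cdot\nabla u-w\Div u,\quad Q(u,w):=\Div F(u,w)=\sum_{i,j}\partial_iu_j\,\partial_jw_i-\Div u\,\Div w .
\]
By Lemma \ref{lem:W}\,(a),(b), for $1\le k\le m$,
\begin{equation}\label{eq:FQ}
\|F(u,w)\|_{0,2\sigma+1}\le C\|u\|_{m,\sigma}\|w\|_{0,\sigma},\quad
\|Q(u,w)\|_{k-1,2\sigma+2}\le C\|u\|_{m,\sigma}\|w\|_{k,\sigma}.
\end{equation}
Note that $2\sigma+1>\sigma$ for $\sigma>-1$, and that $2\sigma+1>0$ for $\sigma>-1/2$. So we can define
\[
B(u,w):=\RR F(u,w)\ \text{ under \Pinf},\qquad B(u,w):=\RR_\chi F(u,w)\ \text{ under \Pchi}.
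\]
Then $\curl B=0$ and $\Div B=Q$. For $u,w\in C_c^\infty$ we have $\RR F(u,w)=\nabla E*Q(u,w)$, and $Q$ is symmetric.
By density, $B$ is symmetric on $X^m_\sigma$.

\begin{Prop}\label{prop:B}
Let $-1<\sigma<d+1$ and $u,w\in X^m_\sigma$. If $\sigma\ge 0$, assume in addition that $\Div u=\Div w=0$. Then
\begin{equation}\label{eq:B}
\|B(u,w)\|_{k,\sigma}\le C\|u\|_{m,\sigma}\|w\|_{k,\sigma},\quad 0\le k\le m,
\end{equation}
and the field $B(u,w)$ satisfies the condition imposed on $\nabla\p$. Under \Pchi\ we also have
\begin{equation}\label{eq:B_tame}
\|B(u,u)\|_{m,\sigma}\le C\|\nabla u\|_{L^\infty}\|u\|_{m,\sigma}.
\end{equation}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Under \Pchi\ put $s:=\sigma$. Under \Pinf\ choose a non-integer $s$ with $0<s<d+1$ and $\sigma\le s\le 2\sigma+1$, taking $s<d$ if
$\sigma<d$. If $s>d$, then $F(u,w)=\sum_j\partial_j(w_ju)$ is integrable and $w_ju=o(|x|^{1-d})$, so $\int F(u,w)\,dx=0$. In all cases
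Lemma \ref{lem:R} gives $\|B\|_{0,s}\le C\|F\|_{0,s}$. By Lemma \ref{lem:W}\,(e),
\[
\|B\|_{k,s}\le C\big(\|F\|_{0,s}+\|Q\|_{k-1,s+1}\big),\quad 1\le k\le m .
\]
Now \eqref{eq:B} follows from \eqref{eq:FQ}. If $s>0$, then $B\in X^m_s$ vanishes at infinity. Under \Pchi\ we have $\int\chi B\,dx=0$ by definition.
Finally, $\|F(u,u)\|_{0,\sigma}$ and, by Lemma \ref{lem:W}\,(c), $\|Q(u,u)\|_{m-1,\sigma+1}$ are bounded by
$C\|\nabla u\|_{L^\infty}\|u\|_{m,\sigma}$. This gives \eqref{eq:B_tame}.
\end{proof}

\subsection{Galilean transformations}
The next Lemma reduces \eqref{eq:NS} to the evolution equation
\begin{equation}\label{eq:NS_B}
u_t+u\cdot\nabla u-\nu\Delta u=B(u,u),\quad u|_{t=0}=u_0 .
\end{equation}

\begin{Lem}\label{lem:Galilei}
Let $-1<\sigma<d+1$ and let $u$ be a solution of \eqref{eq:NS} on $I$. Then $u$ is normalized if and only if it satisfies \eqref{eq:NS_B}.
If $\sigma\ge 0$, this is always the case. If $\sigma<0$, then $u^a$ is a normalized solution on $I$ for a suitable $a$.
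\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:Galilei}]
Define $c\in C(I,X^0_\sigma)$ by
\begin{equation}\label{eq:integral}
u(t)=u_0+\int_0^t\big(\nu\Delta u-u\cdot\nabla u+B(u,u)\big)\,d\tau+c(t).
\end{equation}
The field $c(t)$ is curl free by \eqref{eq:NS}. It is divergence free because $\Div(u\cdot\nabla u)=Q(u,u)$. So it is harmonic. By
Lemma \ref{lem:W}\,(f) it is a constant vector, and it vanishes if $\sigma\ge 0$. If $c\equiv 0$, then $u$ is normalized and $\nabla\p=-B(u,u)$.
Conversely, if $u$ is normalized, then $c$ is $C^1$ and $\nabla\p=-B(u,u)-\dot c$. This forces $\dot c=0$, and so $c\equiv 0$.

Now let $\sigma<0$ and let $a$ be as in \eqref{eq:Galilei}. Since $w:=u-c$ lies in $C(I,X^m_\sigma)\cap C^1(I,X^0_\sigma)$, we have
\[
\frac{d}{dt}\,w\big(t,\cdot+a(t)\big)=\nu\Delta u^a-u^a\cdot\nabla u^a+B(u,u)\big(t,\cdot+a(t)\big).
\]
The last term has the same curl and the same divergence as $B(u^a,u^a)$. Hence it exceeds $B(u^a,u^a)$ by a constant vector $b(t,a(t))$.
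Under \Pinf\ we have $b=0$. Under \Pchi\ we have $b(t,z)=\int\chi(x)B(u,u)(t,x+z)\,dx$.
Thus $u^a$ is a solution, and it satisfies \eqref{eq:integral} with $c$ replaced by
\[
c(t)-\dot a(t)+\int_0^tb\big(\tau,a(\tau)\big)\,d\tau .
\]
The function $b$ is continuous. Since $\nabla B(u,u)\in C(I,L^\infty)$, it is also globally Lipschitz in $z$, locally uniformly in $t$. Therefore the
equation $\dot a(t)=c(t)+\int_0^tb(\tau,a(\tau))\,d\tau$, $a(0)=0$, has a solution $a\in C^1(I,\R^d)$, and $\dot a(0)=c(0)=0$.
\end{proof}

\section{Proof of Theorem \ref{th:NS}, Theorem \ref{th:NS_nu}, and Theorem \ref{th:asymptotics}}\label{sec:main}
We first treat negative $\sigma$ and then propagate decay. We will use the vorticity equation, obtained by taking the curl of \eqref{eq:NS}:
\begin{equation}\label{eq:vorticity}
\partial_t\omega_{ij}+u\cdot\nabla\omega_{ij}-\nu\Delta\omega_{ij}=-\sum_k\big(\partial_iu_k\,\omega_{kj}+\partial_ju_k\,\omega_{ik}\big).
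\end{equation}
For $d=2$ its right side vanishes. We also use the identities
\begin{equation}\label{eq:Lamb}
\Delta u_j=\sum_i\partial_i\omega_{ij},\quad u\cdot\nabla u=L(u)+\tfrac12\nabla|u|^2,\quad\text{where}\quad L(u)_j:=\sum_iu_i\,\omega_{ij}.
\end{equation}

\subsection{The case $-1<\sigma<0$}\label{sec:negative}

\begin{proof}[Proof of Theorem \ref{th:NS} and Theorem \ref{th:NS_nu} for $-1<\sigma<0$]
{\em Step 1: Existence.} Let $K>0$ and $\|u_0\|_{m,\sigma}\le K$. Put $T:=c/(K+\nu)$, where $c>0$ is small, and
\[
\mathcal B:=\big\{v\in C([0,T],X^0_\sigma)\,\big|\,\|v(t)\|_{m,\sigma}\le 2K\text{ for all }t\in[0,T]\big\}.
\]
Since $X^m_\sigma$ is reflexive, $\mathcal B$ is complete in the metric of $C([0,T],X^0_\sigma)$. Its elements are weakly continuous, and hence
measurable, as curves in $X^m_\sigma$. For $v\in\mathcal B$ let $\Phi(v)\in C([0,T],X^m_\sigma)$ be the solution of \eqref{eq:linear} with $f_0=u_0$
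and $g=B(v,v)$. By \eqref{eq:linear_estimate} and \eqref{eq:B},
\[
\|\Phi(v)(t)\|_{m,\sigma}\le e^{C(K+\nu)T}\big(K+CK^2T\big)\le 2K
\]
if $c$ is small. For $v,\tilde v\in\mathcal B$ the difference $w:=\Phi(v)-\Phi(\tilde v)$ vanishes at $t=0$ and satisfies
\[
w_t+v\cdot\nabla w-\nu\Delta w=-(v-\tilde v)\cdot\nabla\Phi(\tilde v)+B(v+\tilde v,v-\tilde v).
\]
The right side has norm at most $CK\|v-\tilde v\|_{0,\sigma}$ in $X^0_\sigma$. Hence $\Phi$ is a contraction of $\mathcal B$ for small $c$.
Its fixed point $u$ lies in $C([0,T],X^m_\sigma)$ and solves \eqref{eq:NS_B}.

Let $D:=\Div u$. Taking the divergence of \eqref{eq:NS_B} gives
\[
D_t+u\cdot\nabla D-\nu\Delta D=-D^2,\quad D|_{t=0}=0 .
\]
Since $D$ is bounded, Lemma \ref{lem:Lq} and Gronwall's inequality show that $D=0$. So $u$ is a normalized solution, with
$\nabla\p=-B(u,u)\in C([0,T],X^m_\sigma)$.

\medskip

{\em Step 2: Uniqueness and rates.} Let $u$ and $\tilde u$ be normalized solutions on some interval $[0,T]$, with viscosities $\nu,\tilde\nu\le K$,
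and suppose that both are bounded by $K$ in $X^m_\sigma$. Then $w:=u-\tilde u$ satisfies
\[
w_t+u\cdot\nabla w-\nu\Delta w=-w\cdot\nabla\tilde u+B(u+\tilde u,w)+(\nu-\tilde\nu)\Delta\tilde u .
\]
By Lemma \ref{lem:W}\,(b) and \eqref{eq:B}, the right side has norm at most $CK(\|w\|_{m-2,\sigma}+|\nu-\tilde\nu|)$ in $X^{m-2}_\sigma$.
From \eqref{eq:linear_estimate} and Gronwall's inequality we get
\begin{equation}\label{eq:difference}
\|w(t)\|_{m-2,\sigma}\le C(K,T)\big(\|w(0)\|_{m-2,\sigma}+|\nu-\tilde\nu|\,t\big).
\end{equation}
This argument is valid for all $-1<\sigma<d+1$. It gives uniqueness, and hence a maximal solution. This proves
Theorem \ref{th:NS}\,(i), and (ii) follows from Lemma \ref{lem:Galilei}. By Step 1, $\|u(t)\|_{m,\sigma}\to\infty$ as $t\to T^*$ if $T^*<\infty$.

\medskip

{\em Step 3: Continuity.} Let $(u_{0,n},\nu_n)\to(u_0,\nu)\in\mathcal O_T$, and denote the solutions by $u_n$ and $u$. Put
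$K:=1+\max_{[0,T]}\|u\|_{m,\sigma}$ and divide $[0,T]$ into equal intervals of length $T_1<c/(K+\nu+1)$.
For large $n$, Step 1 shows that $u_n$ exists on $[0,T_1]$ and is bounded there by $2K$. By \eqref{eq:difference} and Lemma \ref{lem:W}\,(d),
$u_n\to u$ in $C([0,T_1],X^{m-1}_\sigma)$. Since $m-1>\frac dp$, it follows that $(u_n-u)/\x\to 0$ uniformly.
We may therefore apply Theorem \ref{th:linear}\,(ii) with $k=m$, $v_n=f_n=u_n$, and $g_n=B(u_n,u_n)$. In view of \eqref{eq:B} it gives
\[
\|u_n(t)-u(t)\|_{m,\sigma}\le\epsilon_n+C\|u_{0,n}-u_0\|_{m,\sigma}+C\int_0^t\|u_n-u\|_{m,\sigma}\,d\tau .
\]
Hence $u_n\to u$ in $C([0,T_1],X^m_\sigma)$. We repeat the argument on the remaining intervals. We find that $T^*(u_{0,n},\nu_n)>T$
for large $n$ and that $u_n\to u$ in $C([0,T],X^m_\sigma)$. By \eqref{eq:NS_B} the time derivatives converge in $C([0,T],X^{m-2}_\sigma)$.
In particular, the solutions are locally bounded on $\mathcal O_T$, so \eqref{eq:rates} follows from \eqref{eq:difference} and Lemma \ref{lem:W}\,(d).
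This proves Theorem \ref{th:NS_nu}.

\medskip

{\em Step 4: Continuation.} When both pressure conditions are allowed, Theorem \ref{th:NS}\,(ii) shows that the two maximal solutions have the same $T^*$
and the same $\|\omega(t)\|_{L^\infty}$. So we may work under \Pchi. Suppose that $T^*<\infty$ and $\int_0^{T^*}\|\omega\|_{L^\infty}\,dt<\infty$.

Choose $q<\infty$ with $q(1+\sigma)>d$. Then $q>d$, and $\nabla u\in C([0,T^*),L^q)$ by Lemma \ref{lem:W}\,(a). The first identity in \eqref{eq:Lamb}
expresses $\nabla u$ as a singular integral of $\omega$. Thus $\|\nabla u\|_{L^q}\le C\|\omega\|_{L^q}$. Lemma \ref{lem:Lq} with $\gamma=0$,
applied to \eqref{eq:vorticity}, gives
\[
\|\omega(t)\|_{L^q}\le\|\omega(0)\|_{L^q}+C\int_0^t\|\omega\|_{L^\infty}\|\omega\|_{L^q}\,d\tau .
\]
Therefore $\|\omega\|_{L^q}$ and $\|\nabla u\|_{L^q}$ are bounded on $[0,T^*)$. Below, constants may depend on these bounds and on $\nu$.

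Put $\bar u(t):=\int\chi u\,dx$. By Morrey's inequality, $|u(t,x)-\bar u(t)|\le C\x^{1-d/q}$. By \Pchi,
\[
\Big|\frac{d\bar u}{dt}\Big|=\Big|\int\big(\nu\,u\,\Delta\chi-\chi\,u\cdot\nabla u\big)\,dx\Big|\le C\big(1+|\bar u|\big).
\]
So $\bar u$ is bounded, and $|u|_*\le C+\|\nabla u\|_{L^\infty}$.

For $1\le|\alpha|\le m$ the commutator $[\partial^\alpha,u\cdot\nabla]u$ is a linear combination of products of the form
$\partial^\beta(\nabla u)\,\partial^{\beta'}(\nabla u)$ with $|\beta|+|\beta'|=|\alpha|-1$. By Lemma \ref{lem:W}\,(c), its norm in
$X^0_{\sigma+|\alpha|}$ is at most $C\|\nabla u\|_{L^\infty}\|u\|_{m,\sigma}$. Put $Y(t):=\|u(t)\|_{m,\sigma}$. Applying Lemma \ref{lem:Lq} to each
$\partial^\alpha u$ and using \eqref{eq:B_tame}, we obtain
\begin{equation}\label{eq:Y}
Y(t)\le Y(0)+C\int_0^t\big(1+\|\nabla u\|_{L^\infty}\big)\,Y\,d\tau .
\end{equation}
By Lemma \ref{lem:W}\,(a), $\|\omega\|_{C^\theta}\le CY$ for some $\theta\in(0,1)$. Splitting the singular integral for $\nabla u$ at the radii
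$\epsilon$ and $1$, we get
\[
\|\nabla u\|_{L^\infty}\le C\Big(\epsilon^\theta\|\omega\|_{C^\theta}+\big(1+\log\tfrac1\epsilon\big)\|\omega\|_{L^\infty}+\|\omega\|_{L^q}\Big),
\quad 0<\epsilon<1 .
\]
The choice $\epsilon^\theta=(e+Y)^{-1}$ gives $\|\nabla u\|_{L^\infty}\le C\big(1+\|\omega\|_{L^\infty}\log(e+Y)\big)$.
Let $Z$ be $e$ plus the right side of \eqref{eq:Y}. Then $(\log Z)'\le C(1+\|\omega\|_{L^\infty}\log Z)$. So $Y$ is bounded on $[0,T^*)$,
which contradicts Step 2.

If $d=2$, Lemma \ref{lem:Lq} gives $\|\omega(t)\|_{L^q}\le\|\omega(0)\|_{L^q}$ for all large $q$. Letting $q\to\infty$, we get
$\|\omega(t)\|_{L^\infty}\le\|\omega(0)\|_{L^\infty}$, and so $T^*=\infty$.
\end{proof}

\subsection{The case $\sigma\ge 0$}

\begin{proof}[Proof of Theorem \ref{th:NS} and Theorem \ref{th:NS_nu} for $\sigma\ge 0$, and of Theorem \ref{th:asymptotics}]
Let $\sigma\ge 0$ be arbitrary and $u_0\in\aW^{m,p}_\delta$. Section \ref{sec:negative}, applied in $X^m_{-1/4}$ under \Pinf, provides a maximal
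solution $u$ and a time $T^*$. For $T>0$ the set $\{T^*>T\}$ is open in $\aW^{m,p}_\delta\times[0,\infty)$.
We say that a quantity is {\em continuous in} a space $X$ if it belongs to $C([0,T],X)$ and, as an element of that space, depends continuously on
$(u_0,\nu)$ in this set.

The fields $\nabla u$ and $\omega$ are continuous in $X^{m-1}_{3/4}$. Suppose that $\omega$ is continuous in $X^{m-1}_r$. Then the right side of
\eqref{eq:vorticity} is continuous in $X^{m-1}_{r+3/4}$. By both parts of Theorem \ref{th:linear}, $\omega$ is continuous in $X^{m-1}_{r'}$, where
$r':=\min(r+\frac34,\sigma+1)$. After finitely many steps we find that $\omega$ is continuous in $X^{m-1}_{\sigma+1}$.

By \eqref{eq:Lamb}, $\Delta u$ is then continuous in $X^0_{\sigma+2}$, and $L:=L(u)$ is continuous in $X^0_{\sigma+3/4}$.
Since $|u|^2\in X^1_{-1/2}$, a density argument gives $\RR\nabla|u|^2=\nabla|u|^2$. So \eqref{eq:NS_B} can be written as
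\begin{equation}\label{eq:NS_L}
u(t)=u_0+\int_0^t\big(\nu\Delta u-L+\RR L\big)\,d\tau .
\end{equation}
Choose $s\in(\sigma,\sigma+\frac34]$ with the same integer part as $\sigma$.

If $\sigma<d$, Lemma \ref{lem:R}\,(a) and \eqref{eq:NS_L} show that $u$ is continuous in $X^0_\sigma$. By Lemma \ref{lem:W}\,(e) it is continuous in $X^m_\sigma$.

If $\sigma\ge d$, the previous case gives $u(t)\in X^m_{d-1/4}$. Then the products $u_iu_j$ belong to $W^{1,1}(\R^d)$, and \eqref{eq:Lamb} shows that
$\int L\,dx=0$. Put $N:=\lfloor\sigma\rfloor-d$. The integral $\int y^\beta\partial^\alpha\chi\,dy$ vanishes unless $\beta\ge\alpha$, and it is
nonzero for $\beta=\alpha$. Solving a triangular system, we can write
\[
L=\sum_{1\le|\alpha|\le N}\ell_\alpha\,\partial^\alpha\chi+L',
\]
where all moments of $L'$ of order at most $N$ vanish. The vectors $\ell_\alpha$ are fixed linear combinations of the moments of $L$ of order at most $N$,
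so they are continuous in $\R^d$. By Lemma \ref{lem:R}\,(c), $\RR L'$ is continuous in $X^0_s$. Moreover,
\[
\RR(\ell_\alpha\,\partial^\alpha\chi)=\nabla\partial^\alpha(\ell_\alpha\cdot\nabla)(E*\chi).
\]
Substituting this in \eqref{eq:NS_L}, we obtain \eqref{eq:expansion}, with $c_\beta$ and $\dot c_\beta$ continuous in $\R$ and $f$ continuous in $X^0_\sigma$.
Since $\curl f=\omega$ and $\Div f=-\sum c_\beta\,\partial^\beta\chi$, Lemma \ref{lem:W}\,(e) shows that $f$ is continuous in $X^m_\sigma$.

Now let $\sigma<d+1$. Then there are no asymptotic terms, so $u$ is continuous in $X^m_\sigma$. By Proposition \ref{prop:B}, $\nabla\p$ is continuous in
$X^m_\sigma$ and $u_t$ is continuous in $X^{m-2}_\sigma$. The rates \eqref{eq:rates} follow from \eqref{eq:difference} as before.
By Lemma \ref{lem:Galilei}, any solution in $X^m_\sigma$ is a normalized solution in $X^m_{-1/4}$, so it is a restriction of $u$.
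In particular, the maximal time is the same in both spaces, and the remaining assertions of Theorem \ref{th:NS} follow from Section \ref{sec:negative}.
The case $\sigma=0$ identifies $u$ with the solution in Theorem \ref{th:asymptotics}, which is therefore proved as well.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}
For a symmetric matrix $M$ and $x\ne 0$ put
\[
P_M(x):=\sum_{i,j}M_{ij}\,\partial_i\partial_jE(x)=c_d\,\frac{|x|^2\,{\rm tr}\,M-d\,x\cdot Mx}{|x|^{d+2}},\quad c_d\ne 0 .
\]
This function vanishes identically only when $M$ is a multiple of the identity.

Choose a divergence free field $v\in C_c^\infty$ with $\int v_1^2\,dx\ne\int v_2^2\,dx$. For example, take $v=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$ with a suitable
$\psi\in C^\infty_c$. With $M=\int v\otimes v\,dx$ we have $\RR(v\cdot\nabla v)=\nabla P_M+O(|x|^{-d-2})$ as $|x|\to\infty$.
So $\nabla\RR(v\cdot\nabla v)$ is nonzero at some point outside the support of $v$. After a translation and a dilation we may assume that, for some $\Lambda>1$,
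\begin{equation}\label{eq:v}
{\rm supp}\,v\subseteq\{1<|x|<\Lambda\},\quad\big(\nabla\RR(v\cdot\nabla v)\big)(0)\ne 0 .
\end{equation}
These properties are preserved when $v$ is multiplied by a nonzero constant.

\begin{proof}[Proof of Theorem \ref{th:sharp}\,(i) for $\sigma=-1$]
We use Baire's theorem and a rescaling to reduce the problem to an overdetermined one.

\medskip

{\em Step 1: Compactness.} Call a divergence free field $u\in L^\infty([0,T],W^{1,\infty}_{\rm loc})$ a {\em weak solution} with initial vorticity $\omega_0$ if
\begin{equation}\label{eq:weak}
\omega(t)=\omega_0+\int_0^t\big(\nu\Delta\omega-\curl L(u)\big)\,d\tau
\end{equation}
holds in the sense of distributions for almost all $t$. Every solution is a weak solution.

Let $u_n$ be weak solutions that are bounded in $L^\infty([0,T],W^{1,\infty}(\Omega))$ for every ball $\Omega$. Suppose that their viscosities converge and that their initial
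vorticities converge as distributions. Then $\omega_n$ is bounded in $L^\infty([0,T],L^2(\Omega))$, and $\partial_t\omega_n$ is bounded in
$L^\infty([0,T],H^{-2}(\Omega))$. Along a subsequence, $\omega_n$ converges in $C([0,T],H^{-1}(\Omega))$ and $u_n$ converges weakly in
$L^2([0,T],H^1(\Omega))$, for every $\Omega$. So we can pass to the limit in $L(u_n)$, and the limit of $u_n$ is a weak solution.

Let $\mathcal F_n$ be the set of $u_0\in\aW^{m,p}_\delta$ with the following property: for some $\nu\in[0,n]$ there is a weak solution on $[0,1/n]$ with initial
vorticity $\curl u_0$ and with $\|u(t)\|_{m,-1}\le n$ for almost all $t$. By the previous paragraph, $\mathcal F_n$ is closed. Every datum that has a solution
lies in some $\mathcal F_n$. It remains to show that $\mathcal F_n$ has empty interior.

\medskip

{\em Step 2: Rescaling.} Suppose that $\mathcal F_n$ contains a ball centered at $u_\bullet$. The fields $Rv(x/R)$, $R\ge 1$, are bounded in $X^m_{-1}$.
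After multiplying $v$ by a small constant we have $u_\bullet+Rv(\cdot/R)\in\mathcal F_n$ for all $R\ge 1$. Let $u_R$ be a corresponding weak solution, and put
$w_R(t,y):=R^{-1}u_R(t,Ry)$. This is a weak solution with viscosity at most $n/R^2$. Its initial vorticity is $(\curl u_\bullet)(Ry)+\curl v(y)$, which
tends to $\curl v$ as $R\to\infty$ because $\nabla u_\bullet$ vanishes at infinity. Uniformly in $R$ we have
\[
|\nabla w_R|\le C,\quad|w_R|\le C\big(|y|+R^{-1}\big),\quad\int_{|y|\ge 1/R}|\nabla w_R|^p\,\frac{dy}{|y|^d}\le C .
\]
By Step 1 there is a weak solution $w$ with $\nu=0$ and initial vorticity $\curl v$ such that, for almost all $t$,
\begin{equation}\label{eq:limit}
|\nabla w|\le C,\quad|w|\le C|y|,\quad\int_{\R^d}|\nabla w|^p\,\frac{dy}{|y|^d}\le C .
\end{equation}

{\em Step 3: The limit is overdetermined.} Let $\omega=\curl w$. By \eqref{eq:weak} we may take $\omega$ weak-$*$ continuous in $L^\infty$, with
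$\omega(0)=\curl v$. It solves \eqref{eq:vorticity} with $u=w$ and $\nu=0$. Since $w$ is Lipschitz, this system reduces to a linear ordinary
differential equation along almost every trajectory of $w$. By \eqref{eq:limit} the trajectories satisfy
$e^{-Ct}|y(0)|\le|y(t)|\le e^{Ct}|y(0)|$. So $\omega(t)$ is supported in a fixed compact subset of $\R^d\setminus\{0\}$.

Put $V_j(t):=\sum_i\partial_iE*\omega_{ij}(t)$, so that $V(0)=v$. By \eqref{eq:Lamb} the field $\nabla(w-V)$ is harmonic for almost all $t$, and by
\eqref{eq:limit} it lies in $X^0_0$. Hence it vanishes, and $w(t)=V(t)-V(t,0)$. As $V(t)$ is smooth near the origin, the last bound in \eqref{eq:limit} forces
\[
\nabla V(t,0)=0\quad\text{for almost all }t .
\]
On the other hand, convolving \eqref{eq:weak} with $\nabla E$ gives $V(t)=v+\int_0^t\big(\RR L(w)-L(w)\big)\,d\tau$. The fields $v$ and $L(w)$ vanish near the
origin. Therefore
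\begin{equation}\label{eq:overdetermined}
\int_0^t\big(\nabla\RR L(w(\tau))\big)(0)\,d\tau=0\quad\text{for all }t\in[0,1/n].
\end{equation}
As $\tau\to 0+$, the vorticity $\omega(\tau)$ tends to $\curl v$ weak-$*$. So $V(\tau)\to v$ pointwise and boundedly, and
$V(\tau,0)\to 0$. It follows that $L(w(\tau))\to L(v)$ weakly, with supports in a fixed compact set that does not contain the origin.
We divide \eqref{eq:overdetermined} by $t$ and let $t\to 0+$. This gives $(\nabla\RR L(v))(0)=0$. But
$\RR L(v)=\RR(v\cdot\nabla v)-\frac12\nabla|v|^2$ equals $\RR(v\cdot\nabla v)$ near the origin. This contradicts \eqref{eq:v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}\,(i) for $\sigma\ge d+1$]
Let $u$ be a solution. By Lemma \ref{lem:Galilei}, applied in $X^m_0$, it satisfies \eqref{eq:NS_B}. Fix $t$, and put
$G:=\int_0^tu\cdot\nabla u\,d\tau$ and $M:=\int_0^t\int u\otimes u\,dx\,d\tau$. Then $G\in X^0_{2d+3}$, and \eqref{eq:NS_B} shows that
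$\RR G\in X^0_{d+1}$. The moments of order zero and one of $G-M\nabla\chi$ vanish. By Lemma \ref{lem:R}\,(c) with $s=d+\frac32$, we get
$\RR(M\nabla\chi)\in X^0_{d+1}$. For $|x|\ge 1$ this field equals $\nabla P_M$, which is homogeneous of degree $-d-1$. So $P_M=0$, and $M_{11}=M_{22}$.
Differentiating at $t=0$, we get $\int u_{0,1}^2\,dx=\int u_{0,2}^2\,dx$. Thus $u_0$ lies in the zero set of a nonzero continuous quadratic form on
$\aW^{m,p}_\delta$, and this set is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}\,(ii)]
(a) For $\sigma<-1$ the linear fields belong to $X^m_\sigma$. Let $A\ne 0$ be a symmetric matrix with zero trace. Then $u=tAx$ is a solution with $u_0=0$
and $\p=-\frac12\,x\cdot(A+t^2A^2)x$. It is not a Galilean transform of the zero solution.

(b) The field $v\cdot\nabla v$ is not curl free. Otherwise it would be the gradient of a compactly supported function, and $\RR(v\cdot\nabla v)=v\cdot\nabla v$ would
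vanish near the origin. So there is a divergence free $\phi\in C_c^\infty(\{1<|x|<\Lambda\})$ with $\int(v\cdot\nabla v)\cdot\phi\,dx\ne 0$. Put
\begin{equation}\label{eq:lacunary}
u_0(x):=\sum_{j\ge 1}j^{-1}\Lambda^{-j\sigma}\,v(\Lambda^{-j}x),\quad\phi_j(x):=\phi(\Lambda^{-j}x).
\end{equation}
The terms of the series have disjoint supports and $\sum j^{-p}<\infty$, so $u_0\in X^k_\sigma$ for all $k$. Suppose that $u$ is a solution in $C^1([0,T],X^0_\sigma)$.
Testing the equation at $t=0$ with $\phi_j$ gives
\[
\int(u_0\cdot\nabla u_0)\cdot\phi_j\,dx=\int\big(\nu\Delta u_0-u_t(0)\big)\cdot\phi_j\,dx .
\]
The left side is a fixed nonzero multiple of $j^{-2}\Lambda^{j(d-1-2\sigma)}$. The right side is $O(\Lambda^{j(d-\sigma)})$. This is impossible for $\sigma<-1$.

(c) Let $V^{(\mu)}$ be the solution with datum $v$ and viscosity $\mu$, given by Theorem \ref{th:NS} in $X^l_0$ for a large $l$. By \eqref{eq:v} and
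\eqref{eq:NS_B} we have $\partial_t\nabla V^{(0)}(0,0)\ne 0$. So $\nabla V^{(0)}(t_0,0)\ne 0$ for some small $t_0>0$. Fix $\kappa\in(1,-\sigma)$. For large $R$ the field
\[
u_R(t,x):=R^\kappa\,V^{(\mu)}\big(R^{\kappa-1}t,x/R\big),\quad\mu:=\nu R^{-1-\kappa},
\]
is a decaying solution of \eqref{eq:NS} on $[0,t_R]$, where $t_R:=t_0R^{1-\kappa}\to 0$. Its datum satisfies
$\|u_R(0)\|_{k,\sigma}\le C_kR^{\kappa+\sigma}\to 0$ for every $k$. By Theorem \ref{th:NS_nu},
$R^{1-\kappa}\nabla u_R(t_R,0)\to\nabla V^{(0)}(t_0,0)\ne 0$ as $R\to\infty$.
\end{proof}

\begin{Rem}\label{rem:pressure}
For $-1<\sigma<-1/2$ the datum \eqref{eq:lacunary} shows that \Pinf\ cannot be imposed. By \eqref{eq:v} we have $Q(v,v)\not\equiv 0$. Choose
$\psi\in C_c^\infty(\{1<|x|<\Lambda\})$ with $\int Q(v,v)\,\psi\,dx\ne 0$. Testing the equation $-\Delta\p(0)=Q(u_0,u_0)$ with $\psi(\Lambda^{-j}x)$ gives
$\|\nabla\p(0)\|_{L^\infty}\ge c\,j^{-2}\Lambda^{-j(2\sigma+1)}$ for all $j$. So the pressure gradient is unbounded.
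\end{Rem}

\appendix

\section{The weighted Sobolev spaces}\label{sec:W-spaces}
The spaces $X^k_s=W^{k,p}_{s-d/p}$ are separable and reflexive, and $C_c^\infty$ is dense in them. They decrease as $k$ or $s$ increases.
Each derivative $\partial_j$ maps $X^k_s$ boundedly into $X^{k-1}_{s+1}$, and the translations form a strongly continuous group on $X^k_s$.
A nonzero constant belongs to $X^k_s$ if and only if $s<0$, and $X^0_s\subseteq L^1$ for $s>d$.

\begin{Lem}\label{lem:W}
Let $s,r\in\R$.
\begin{itemize}
\item[(a)] If $k>\frac dp$ and $f\in X^k_s$, then $f$ is continuous, $\x^s|f(x)|\le C\|f\|_{k,s}$, and $\x^sf(x)\to 0$ as $|x|\to\infty$.
Moreover, $X^k_0$ is boundedly embedded in $C^\theta(\R^d)$ for some $\theta\in(0,1)$.
\item[(b)] If $0\le k\le\min(l,l')$ and $l+l'-k>\frac dp$, then $\|fg\|_{k,s+r}\le C\|f\|_{l,s}\|g\|_{l',r}$.
\item[(c)] If $|\beta|+|\beta'|=l$, then
$\|\partial^\beta f\,\partial^{\beta'}g\|_{0,s+l}\le C\big(\|f\|_{L^\infty}\|g\|_{l,s}+\|g\|_{L^\infty}\|f\|_{l,s}\big)$.
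\item[(d)] If $k\ge 2$, then $\|f\|_{k-1,s}^2\le C\|f\|_{k-2,s}\|f\|_{k,s}$.
\item[(e)] Let $k\ge 1$. If a vector field $h\in X^0_s$ has divergence and curl in $X^{k-1}_{s+1}$, then $h\in X^k_s$ and
\[
\|h\|_{k,s}\le C\big(\|h\|_{0,s}+\|\Div h\|_{k-1,s+1}+\|\curl h\|_{k-1,s+1}\big).
\]
\item[(f)] A harmonic function in $X^0_s$ is constant if $s\ge-1$, and it is zero if $s\ge 0$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Let $A_0:=\{|x|<2\}$ and $A_j:=\{1/2<|x|<2\}$ for $j\ge 1$. Put $f_j(x):=f(2^jx)$. A change of variables shows that $\|f\|_{k,s}$ is equivalent
to the $\ell^p$ norm of the sequence $2^{js}\|f_j\|_{W^{k,p}(A_j)}$. The same is true if the two domains are slightly enlarged. It is therefore enough to apply a standard
inequality on these fixed domains and to sum over $j$.

For (a) and (b) we use the Sobolev embedding and multiplication theorems, together with $\ell^p\subseteq\ell^\infty$. For (c) we use the Gagliardo-Nirenberg
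inequalities. For (d) we use the interpolation inequality between $W^{k-2,p}$ and $W^{k,p}$ and the Cauchy-Schwarz inequality. For (e) we use interior $L^p$ regularity
for the equations $\Delta h_l=\partial_l\Div h+\sum_i\partial_i(\curl h)_{il}$.

For (f), note that the average of $|f|$ over $\{|x|<R\}$ is $o(R)$ when $f\in X^0_s$ and $s\ge-1$. The interior gradient estimate for harmonic functions then gives $\nabla f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, {\em Remarks on the breakdown of smooth solutions for the 3-D Euler equations},
Comm. Math. Phys. {\bf 94} (1984), 61--66.

\bibitem{BMP} D. Benedetto, C. Marchioro, M. Pulvirenti, {\em On the Euler flow in $\R^2$}, Arch. Rational Mech. Anal. {\bf 123} (1993), 377--386.

\bibitem{CW} D. Chae, J. Wolf, {\em The Euler equations in a critical case of the generalized Campanato space}, arXiv:1904.08676.

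\bibitem{CobbKoch} D. Cobb, H. Koch, {\em Unbounded Yudovich solutions of the Euler equations}, arXiv:2410.05054.

\bibitem{CozziKelliher} E. Cozzi, J. P. Kelliher, {\em Well-posedness of the 2D Euler equations when velocity grows at infinity}, arXiv:1709.07422.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, {\em Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. {\bf 98} (1989), 511--547.

\bibitem{DS} S. Dobrokhotov, A. Shafarevich, {\em Some integral identities and remarks on the decay at infinity of the solutions of the Navier-Stokes equations
in the entire space}, Russian J. Math. Phys. {\bf 2} (1994), 133--135.

\bibitem{EJ} T. M. Elgindi, I.-J. Jeong, {\em Symmetries and critical phenomena in fluids}, arXiv:1610.09701.

\bibitem{GLY} Z. Guo, J. Li, Z. Yin, {\em Local well-posedness of the incompressible Euler equations in $B^1_{\infty,1}$ and the inviscid limit of the
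Navier-Stokes equations}, arXiv:1612.01068.

\bibitem{HRS} M. Hieber, A. Rhandi, O. Sawada, {\em The Navier-Stokes flow for globally Lipschitz continuous initial data},
RIMS K\^oky\^uroku Bessatsu {\bf B1} (2007).

\bibitem{HS} M. Hieber, O. Sawada, {\em The Navier-Stokes equations in $\R^n$ with linearly growing initial data},
Arch. Rational Mech. Anal. {\bf 175} (2005), 269--285.

\bibitem{Kato} T. Kato, {\em Quasi-linear equations of evolution, with applications to partial differential equations},
Lecture Notes in Math. {\bf 448}, Springer, 1975, 25--70.

\bibitem{Masmoudi} N. Masmoudi, {\em Remarks about the inviscid limit of the Navier-Stokes system}, Comm. Math. Phys. {\bf 270} (2007), 777--788.

\bibitem{McOwen} R. McOwen, {\em The behavior of the Laplacian on weighted Sobolev spaces}, Comm. Pure Appl. Math. {\bf 32} (1979), 783--795.

\bibitem{MT-Euler} R. McOwen, P. Topalov, {\em Perfect fluid flows on $\R^d$ with growth/decay conditions at infinity}, arXiv:2102.05622.

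\bibitem{MT} R. McOwen, P. Topalov, {\em The viscosity limit of fluid flows with growth/decay conditions at infinity}, arXiv:2412.05715.

\bibitem{Radke} Z. Radke, {\em The inviscid limit in uniformly local Yudovich spaces}, arXiv:2610.13898.

\bibitem{Stein} E. M. Stein, {\em Note on singular integrals}, Proc. Amer. Math. Soc. {\bf 8} (1957), 250--254.

\bibitem{Top} P. Topalov, {\em Spatial decay/asymptotics in the Navier-Stokes equation}, arXiv:2410.11796.

\end{thebibliography}

\end{document}
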